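\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the gap below the Miyaoka--Yau bound for K\"ahler--Einstein Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chern slope $c_1^n/(c_2c_1^{n-2})$ of an $n$-dimensional K\"ahler--Einstein Fano orbifold is at most $2(n+1)/n$. For smooth surfaces there is a gap below this value. We prove two results for every $n\ge 3$:
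\begin{enumerate}
\item[(1)] if the orbifold maps onto a curve, its slope is at most $2n^2/(n^2-n+2)$, with equality exactly for finite quotients of $\bP^1\times\bP^{n-1}$;
\item[(2)] without this hypothesis the slopes are dense in $[0,2(n+1)/n]$, and a fibration over a base of dimension at least two does not force a gap.
\end{enumerate}
The inequality in (1) also holds for K-semistable Fano manifolds that map onto a curve. Whether it holds for all K-semistable Fano manifolds other than $\bP^n$ is left open.
\end{abstract}

\tableofcontents

\section{Introduction}

A K\"ahler--Einstein metric constrains the Chern numbers of the space that carries it. Throughout this paper, an orbifold is a compact connected effective complex orbifold, and isotropy along divisors is allowed. Chern classes are those of the orbifold tangent bundle. The orbifold is \emph{Fano} if $c_1>0$, and we then call
\[
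s(X)=\frac{c_1(X)^n}{c_2(X)\cdot c_1(X)^{n-2}},\qquad n=\dim X,
\]
its \emph{Chern slope}. The basic constraint is the Miyaoka--Yau inequality. Its Chern--Weil proof applies to orbifolds without change.

\begin{thm}[\cite{CO75}]\label{thm-MY}
A K\"ahler--Einstein Fano orbifold of dimension $n\ge2$ satisfies $0<s(X)\le 2(n+1)/n$. Equality holds only for finite quotients of $\bP^n$.
\end{thm}

Tian \cite{Tia92} showed that the extension of $T_X$ by $\cO_X$ with class $c_1(X)$ carries a Hermitian--Einstein metric. The Miyaoka--Yau inequality is the Bogomolov--Gieseker inequality for this bundle. Li \cite{Li21} extended this to K-semistable log smooth Fano pairs, and Druel--Guenancia--P\u{a}un \cite{DGP24} to singular K\"ahler--Einstein Fano varieties. More recently, Hisamoto--Iwai \cite{HI26} and Liu \cite{Liu26} used the same extension to obtain Chern number inequalities without assuming K-semistability.

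We ask instead when the constant in Theorem \ref{thm-MY} can be lowered. A K\"ahler--Einstein del Pezzo surface other than $\bP^2$ has $s\le2$, with equality for $\bP^1\times\bP^1$. Besides following from the classification, this is a case of the gap theorem of Gursky--LeBrun \cite{GL99} for the Weyl curvature of positive Einstein four-manifolds. For the volume, a sharp gap is known in every dimension. Li--Miao \cite{LM25} proved that the second largest volume of a K-semistable Fano $n$-fold is attained by $\bP^1\times\bP^{n-1}$ and by the quadric. These two manifolds also have the same Chern slope,
\[
s_n=\frac{2n^2}{n^2-n+2}.
\]

\begin{ques}\label{ques}
Let $n\ge3$. Is $2(n+1)/n$ isolated among the Chern slopes of K\"ahler--Einstein Fano orbifolds of dimension $n$? When is the slope at most $s_n$?
\end{ques}

To state our first result we use the following condition.

\begin{defn}
A Fano orbifold is \emph{almost K\"ahler--Einstein} if for every $t<1$ there is a K\"ahler form $\omega\in2\pi c_1(X)$ with $Ric(\omega)\ge t\omega$.
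\end{defn}

K\"ahler--Einstein Fano orbifolds satisfy this condition. So do K-semistable Fano manifolds \cite{Li17}.

\begin{thm}\label{thm-main}
Let $X$ be an almost K\"ahler--Einstein Fano orbifold of dimension $n\ge3$ with a nonconstant holomorphic map to a curve. Then
\begin{equation}\label{eq-main}
\bigl(2n^2c_2(X)-(n^2-n+2)c_1(X)^2\bigr)\cdot c_1(X)^{n-2}\ge0,
\end{equation}
so $s(X)\le s_n$. If $X$ is K\"ahler--Einstein, equality holds if and only if $X$ is the quotient of $\bP^1\times\bP^{n-1}$ by a finite group of holomorphic isometries.
\end{thm}

The singular fibres of the map are arbitrary, and the general fibre need not be K-semistable. Our second result answers the first part of Question \ref{ques} in the negative. It also shows that the base in Theorem \ref{thm-main} has to be a curve.

\begin{thm}\label{thm-dense}
Let $n\ge3$.
\begin{enumerate}
\item The Chern slopes of $n$-dimensional toric K\"ahler--Einstein Fano orbifolds of Picard number two are dense in $[0,2(n+1)/n]$.
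\item For each $k$ with $2\le k\le n-1$, there is a sequence of such orbifolds that map onto $\bP^k$ and whose slopes tend to $2(n+1)/n$.
\end{enumerate}
\end{thm}

Part (1) is a Fano counterpart of Sommese's density theorem for surfaces of general type \cite{Som84}.

These theorems do not settle the second part of Question \ref{ques} for manifolds. The examples in Theorem \ref{thm-dense} are orbifolds, and we prove no new inequality for a manifold that has no map onto a curve.

Here is the idea of the proof of Theorem \ref{thm-main}. Inside Tian's extension we take the preimage $\sV$ of the relative tangent sheaf. It has rank $n$, and for $\bP^1\times\bP^{n-1}$ it is projectively flat. In general $\sV$ need not be semistable, so we have to control its Harder--Narasimhan slopes without any loss. To do this we use a metric on Tian's extension that is not Hermitian--Einstein, but that induces the Hermitian--Einstein metric on $\sV$ in the model case.

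Several ingredients come from earlier work. The one-parameter family of metrics is taken from \cite{Tia92,Li21}. Combining the Bogomolov--Gieseker inequality with the Hodge index theorem along a Harder--Narasimhan filtration goes back to Miyaoka \cite{Miy87}; see also \cite{Lan04}. The comparison of slopes with mean curvature is in the manner of Atiyah--Bott \cite{AB83}.

Section \ref{sec-ext} collects the facts on sheaves and metrics that we need. Theorem \ref{thm-main} is proved in section \ref{sec-fibred} and Theorem \ref{thm-dense} in section \ref{sec-toric}. Section \ref{sec-app} gives two applications.

\section{Extension sheaves on Fano orbifolds}\label{sec-ext}

\subsection{Degrees and Chern numbers}

Let $X$ be a Fano orbifold of dimension $n$, and put $H=c_1(X)$. All sheaves are coherent orbifold sheaves. For divisor classes $\xi,\eta$ and a sheaf $\sG$ we set
\[
\deg\xi=n\,\frac{\xi\cdot H^{n-1}}{H^n},\qquad
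(\xi,\eta)=n^2\,\frac{\xi\cdot\eta\cdot H^{n-2}}{H^n},\qquad
q(\sG)=2n^2\,\frac{\ch_2(\sG)\cdot H^{n-2}}{H^n}.
\]
Thus $\deg T_X=n$, $(H,H)=n^2$ and $(\xi,H)=n\deg\xi$. The function $q$ is additive in exact sequences. Since $2\ch_2=c_1^2-2c_2$, inequality \eqref{eq-main} is equivalent to
\begin{equation}\label{eq-goal}
q(T_X)\le n-2.
\end{equation}

Let $\omega\in2\pi H$ be a K\"ahler form. We write $\av$ for the average over $X$ with respect to $\omega^n$. The \emph{mean curvature} $\mathcal K$ of a Hermitian bundle is the contraction of its Chern curvature with $\omega$, normalized so that $\mathcal K_{T_X}$ is the Ricci endomorphism. We use three standard facts.

\begin{enumerate}
\item[(H)] (Hodge index theorem.) The form $(\cdot,\cdot)$ is negative semidefinite on the orthogonal complement of any nonzero nef class.
\item[(B)] (Bogomolov--Gieseker inequality.) A slope semistable torsion-free sheaf $\sG$ of rank $r$ satisfies $q(\sG)\le(c_1(\sG),c_1(\sG))/r$.
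\item[(C)] (Chern--Weil formula.) Let $\sG$ be a saturated subsheaf of a Hermitian bundle, with the induced metric on the open set where it is a subbundle. Then $\tr\mathcal K_{\sG}$ is integrable, and $\deg\sG=\av(\tr\mathcal K_{\sG})$.
\end{enumerate}

Facts (H) and (B) reduce to the case of manifolds, because $X$ has a finite flat cover by a projective manifold \cite{KV04} and finite pull-back preserves semistability. For (C), see \cite[Lemma 3.2]{Sim88} and, for orbifolds, \cite{Fau22}.

When $Ric(\omega)=\omega$, the usual Chern--Weil computation of $\ch_2$ reads
\begin{equation}\label{eq-curv}
q(T_X)=\frac{n}{n-1}\bigl(n-\av|R|^2\bigr),
\end{equation}
where $|R|^2=\sum|R_{i\bar jk\bar l}|^2$ in a unitary frame. Moreover $|R|^2=\frac{2n}{n+1}+|B|^2$, where $B$ is the Bochner tensor. It vanishes exactly when the holomorphic sectional curvature is constant.

\subsection{A metric on the extension}\label{sec-metric}

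We recall the construction of \cite{Tia92}, keeping the free parameter as in \cite[Section 3]{Li21}. Let $\sE=\mathbb{C}e_0\oplus T_X$ be an orthogonal sum of smooth bundles, with $|e_0|=1$. Let $e_1,\dots,e_n$ be a local unitary frame of $T_X$ with dual frame $\theta^1,\dots,\theta^n$. For $c>0$ define a unitary connection by
\begin{equation}\label{eq-conn}
De_0=c\sum_i\theta^i\otimes e_i,\qquad
Dv=\nabla v-c\sum_i\langle v,e_i\rangle\,\bar\theta^i\otimes e_0\quad(v\in T_X).
\end{equation}
Since $\omega$ is K\"ahler, the curvature of $D$ is block diagonal and of type $(1,1)$. Hence $D$ is the Chern connection of a holomorphic extension
\[
0\longrightarrow\cO_X\longrightarrow\sE\longrightarrow T_X\longrightarrow0.
\]
Its mean curvature is $nc^2$ on $\mathbb{C}e_0$ and $Ric-c^2I$ on $T_X$.

For a K\"ahler--Einstein metric, the Hermitian--Einstein choice is $c^2=1/(n+1)$. We take $c^2=1/n$ instead, so that
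\begin{equation}\label{eq-mean}
\mathcal K_{\sE}=1\oplus\Bigl(Ric-\frac1nI\Bigr).
\end{equation}

\section{Orbifolds fibred over a curve}\label{sec-fibred}

\subsection{A pointwise estimate}

For a real number $z$ put $z_+=\max(z,0)$ and $z_-=\max(-z,0)$. For a Hermitian endomorphism $M$, let $M_+$ be its positive part.

\begin{lem}\label{lem-point}
Let $V$ be a Hermitian vector space of dimension $n\ge3$. Let $e_0$ be a unit vector and $P$ the orthogonal projection onto $\mathbb{C}e_0$. Let $S\ge0$ be a Hermitian endomorphism with $\langle Se_0,e_0\rangle=1/n$, and put
\[
M=I+\frac1nP-S.
\]
Then $\tr(M_+^2)\le n$. Equality holds only if $S$ vanishes on $e_0^\perp$.
\end{lem}

\begin{proof}
Put $b=\tr S-1/n\ge0$. If $b=0$, then $S=P/n$ and $M=I$. We assume $b>0$ and prove strict inequality.

Let $A=P/n-S$, and let $a$ be its largest eigenvalue. We have $0\le a\le1/n$, because $\langle Ae_0,e_0\rangle=0$ and $A\le P/n$. The form of $A$ is nonpositive on the hyperplane $e_0^\perp$. Hence the other eigenvalues are nonpositive, and their sum is $-\tau$ with $\tau=a+b$.

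We claim that
\begin{equation}\label{eq-atau}
a\tau\le b/n.
\end{equation}
We may assume $a>0$. Let $x=x_0e_0+x'$ be a unit eigenvector for $a$, with $x'\perp e_0$. Put $\sigma=\langle Sx',x'\rangle^{1/2}$, so that $\sigma^2\le b|x'|^2$. The Cauchy--Schwarz inequality for $S$ gives
\[
a|x_0|^2+\frac ab\sigma^2\ \le\ a=\langle Ax,x\rangle\ \le\ \frac2{\sqrt n}|x_0|\sigma-\sigma^2.
\]
In particular $|x_0|\sigma>0$. By the inequality of arithmetic and geometric means,
\[
2\sqrt{a(1+a/b)}\,|x_0|\sigma\le a|x_0|^2+(1+a/b)\sigma^2\le\frac2{\sqrt n}|x_0|\sigma .
\]
This proves \eqref{eq-atau}.

The function $\psi(u)=(1+u)_+^2-1$ is convex and $\psi(0)=0$. So $\psi(u)\le(|u|/\tau)\,\psi(-\tau)$ for $-\tau\le u\le0$. Summing over the eigenvalues of $A$, we get
\[
\tr(M_+^2)-n\le\psi(a)+\psi(-\tau).
\]
If $\tau\le1$, then $b\le1$, and by \eqref{eq-atau} the right-hand side is
\[
b^2+2a\tau-2b\le b\Bigl(\frac2n-1\Bigr)<0.
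\]
If $\tau>1$, the right-hand side is $a^2+2a-1$, which is negative because $a\le1/3$.
\end{proof}

\subsection{Degrees along the fibres}

Let $f:X\to C$ be a nonconstant holomorphic map to a curve. By Stein factorization we may assume that $C$ is smooth and that the fibres are connected. A general fibre $\Phi$ is a suborbifold with trivial normal bundle, so $c_1(\Phi)=H|_\Phi$. Put
\[
\deg_f\xi=n\,\frac{\xi\cdot\Phi\cdot H^{n-2}}{\Phi\cdot H^{n-1}}.
\]

\begin{lem}\label{lem-hodge}
Let $\sG$ be a slope semistable torsion-free sheaf of rank $r$. Put $\mu=\deg\sG/r$ and $\nu=\deg_f\sG/r$. Then
\[
q(\sG)\le r(2\mu\nu-\nu^2).
\]
\end{lem}

\begin{proof}
Let $\xi=c_1(\sG)/r$. The class $\xi-\frac\nu nH$ is orthogonal to the nef class $\Phi$. By (H),
\[
0\ge\Bigl(\xi-\frac\nu nH,\ \xi-\frac\nu nH\Bigr)=(\xi,\xi)-2\mu\nu+\nu^2.
\]
By (B) we have $q(\sG)\le r(\xi,\xi)$, and the lemma follows.
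\end{proof}

Let $\sF$ be the kernel of $df:T_X\to f^*T_C$, and let $\sV\subset\sE$ be its preimage. Then $\sV$ is saturated of rank $n$, and there is an exact sequence
\begin{equation}\label{eq-rel}
0\longrightarrow\cO_X\longrightarrow\sV\longrightarrow\sF\longrightarrow0.
\end{equation}

\begin{lem}\label{lem-quot}
We have $\deg_f\sV=n$ and $q(T_X)\le q(\sV)$. Every quotient sheaf of $\sV$ has $\deg_f\ge0$.
\end{lem}

\begin{proof}
The rank one sheaf $\sE/\sV=T_X/\sF$ is a subsheaf of $f^*T_C$ and equals it along a general fibre. Thus $\deg_f(\sE/\sV)=0$, which gives $\deg_f\sV=n$. Lemma \ref{lem-hodge} gives $q(\sE/\sV)\le0$. Hence $q(T_X)=q(\sE)\le q(\sV)$.

By Yau's theorem for orbifolds \cite{Fau19}, the class $2\pi H|_\Phi$ contains a K\"ahler form with positive Ricci curvature. Apply (C) to the saturated subsheaves of $\Omega^1_\Phi$. It shows that they have nonpositive degree, so all quotient sheaves of $T_\Phi$ have nonnegative degree with respect to $H|_\Phi$. The same is true for quotients of $\cO_\Phi$. By \eqref{eq-rel} it is true for quotients of $\sV|_\Phi$. The last assertion follows by restricting a given quotient of $\sV$ to a general fibre.
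\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Let $0=\sV_0\subset\sV_1\subset\dots\subset\sV_m=\sV$ be the Harder--Narasimhan filtration with respect to $H$. Let $r_j$ be the rank of $\sV_j/\sV_{j-1}$, and let $\mu_j,\nu_j$ be its two slopes as in Lemma \ref{lem-hodge}. Put
\[
z_j=\mu_j+\frac1n,\qquad Z=\sum_jr_j\,(z_j)_+^2 .
\]
The sequence $z_j$ is decreasing. The holomorphic bundle $\sE$ depends only on the class of $\omega$, so these numbers do not depend on the metric.

\bigskip
\noindent{\bf Step 1:} {\it $q(T_X)\le Z-2$.}
\medskip

We have $\sum r_j\nu_j=n$. Lemmas \ref{lem-hodge} and \ref{lem-quot} therefore give
\[
q(T_X)\le\sum_jr_j(2\mu_j\nu_j-\nu_j^2)=\sum_jr_j(2z_j\nu_j-\nu_j^2)-2.
\]
For all real $z$ and $\nu$ we have $2z\nu-\nu^2\le z_+^2-2z_-\nu$. So it suffices to show that $\sum r_j(z_j)_-\nu_j\ge0$. The sequence $(z_j)_-$ is nonnegative and nondecreasing. With the convention $(z_0)_-=0$, summation by parts gives
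\[
\sum_jr_j(z_j)_-\nu_j=\sum_j\bigl((z_j)_--(z_{j-1})_-\bigr)\deg_f(\sV/\sV_{j-1}).
\]
Each term on the right is nonnegative by Lemma \ref{lem-quot}.

\bigskip
\noindent{\bf Step 2:} {\it The mean curvature of $\sV$.}
\medskip

Fix $t\le1$ and $\omega\in2\pi H$ with $Ric=tI+\rho$ and $\rho\ge0$. Since the average of $\tr Ric$ is $n$, we have $\av(\tr\rho)=n(1-t)$. Give $\sE$ the metric of section \ref{sec-metric}. We work on the dense Zariski open set $X^\circ$ where all the $\sV_j$ are subbundles of $\sE$.

On $X^\circ$ we have $\sV=\mathbb{C}e_0\oplus\sF$ as a Hermitian bundle. Choose the unitary frame so that $e_n\perp\sF$. Let $\beta$ be the second fundamental form of $\sV$ in $\sE$, and put $S=\beta^*\beta\ge0$. By \eqref{eq-conn},
\[
\beta(e_0)=n^{-1/2}\,\theta^n\otimes e_n,\qquad\text{so}\qquad\langle Se_0,e_0\rangle=\frac1n.
\]
Also by \eqref{eq-conn}, the restriction of $\beta$ to $\sF$ is the second fundamental form of $\sF$ in $T_X$.

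The mean curvature of $\sV$ is the compression of $\mathcal K_{\sE}$ to $\sV$, minus $S$. Let $\rho'$ be the compression of $0\oplus\rho$ to $\sV$. Then \eqref{eq-mean} gives
\begin{equation}\label{eq-KV}
\mathcal K_{\sV}+\frac1nI\le M+\rho',\qquad M=I+\frac1nP-S.
\end{equation}
Lemma \ref{lem-point} applies to $M$ at every point of $X^\circ$.

\bigskip
\noindent{\bf Step 3:} {\it $Z\le n$.}
\medskip

Let $\pi_j$ be the orthogonal projection of $\sV$ onto $\sV_j$. Mean curvature decreases on passing to a subbundle, so (C) gives
\begin{equation}\label{eq-partial}
\sum_{i\le j}r_iz_i\le\av\,\tr\Bigl(\pi_j\Bigl(\mathcal K_{\sV}+\frac1nI\Bigr)\Bigr).
\end{equation}
With the convention $(z_{m+1})_+=0$, put
\[
w_j=(z_j)_+-(z_{j+1})_+\ge0,\qquad W=\sum_jw_j\pi_j .
\]
The eigenvalues of $W$ are the numbers $(z_j)_+$, with multiplicities $r_j$. Thus $0\le W\le(z_1)_+I$ and $\tr(W^2)=Z$ at every point.

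Multiply \eqref{eq-partial} by $w_j$, sum over $j$, and use \eqref{eq-KV}. Since $\tr(WM)\le\tr(WM_+)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-Z}
Z\le\av\,\tr\bigl(W(M+\rho')\bigr)\le\sqrt Z\ \av\sqrt{\tr(M_+^2)}+(z_1)_+\,n(1-t).
\end{equation}
By Lemma \ref{lem-point}, the right-hand side is at most $\sqrt{nZ}+(z_1)_+n(1-t)$. Letting $t\to1$, we get $Z\le n$. Together with Step 1 this proves \eqref{eq-goal}, and hence \eqref{eq-main}.

\bigskip
\noindent{\bf Step 4:} {\it The equality case.}
\medskip

Suppose that $Ric(\omega)=\omega$ and $q(T_X)=n-2$. Then $Z=n$. We apply \eqref{eq-Z} with $t=1$ and find that $\tr(M_+^2)=n$ on $X^\circ$. By Lemma \ref{lem-point}, the second fundamental form of $\sF$ in $T_X$ vanishes there.

Thus $\sF$ is parallel on $X^\circ$. Locally on $X^\circ$, the metric is then a product of K\"ahler--Einstein metrics of dimensions $1$ and $n-1$. Therefore
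\[
|R|^2\ge1+\frac{2(n-1)}n=3-\frac2n,
\]
with equality exactly where the second factor has constant holomorphic sectional curvature. On the other hand, \eqref{eq-curv} gives $\av|R|^2=3-2/n$. So $X^\circ$ is locally holomorphically isometric to $\bP^1\times\bP^{n-1}$.

By continuity $\nabla R=0$ in every orbifold chart, so all of $X$ is modelled on $\bP^1\times\bP^{n-1}$. A compact orbifold modelled on a simply connected homogeneous Riemannian manifold is the quotient of that manifold by a discrete group of isometries \cite[Chapter 13]{Thu}. Here the group is finite and acts holomorphically.

Conversely, \eqref{eq-curv} gives $q(T_X)=n-2$ for every such quotient. \qed

\section{Toric orbifolds and the absence of a gap}\label{sec-toric}

\subsection{The Chern slope of a polytope}

Let $\Pi=\bigcap_i\{\ell_i\ge0\}$ be a simple $n$-dimensional polytope, with one affine function $\ell_i$ for each facet $F_i$. Let $m_i>0$ be the value of $\ell_i$ at the barycentre. For $i\ne j$ put
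\[
v_{ij}=\frac{\vol_{n-2}(F_i\cap F_j)}{|d\ell_i\wedge d\ell_j|},
\]
with $v_{ij}=0$ if the two facets are disjoint. Define
\begin{equation}\label{eq-poly}
\gamma(\Pi)=\frac{\sum_{i<j}m_im_jv_{ij}}{n(n-1)\vol(\Pi)}.
\end{equation}

\begin{lem}\label{lem-toric}
If $\Pi$ is rational, there is a toric K\"ahler--Einstein Fano orbifold $X_\Pi$ with $s(X_\Pi)=1/\gamma(\Pi)$. Its underlying variety is the toric variety of the normal fan of $\Pi$.
\end{lem}

\begin{proof}
Take the barycentre as origin, and put $u_i=d\ell_i/m_i$. Then
\[
\Pi=\{x:\langle u_i,x\rangle\ge-1\text{ for all }i\}.
\]
The $u_i$ are rational, so a rational multiple of the standard lattice contains them all. This lattice, the normal fan and the vectors $u_i$ define a toric Fano orbifold $X_\Pi$ with anticanonical polytope $\Pi$. A toric Fano orbifold is K\"ahler--Einstein if and only if this polytope has its barycentre at the origin \cite{BB13,Leg16}. So $X_\Pi$ is K\"ahler--Einstein.

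Let $D_i$ be the classes of the toric orbifold divisors. Then $c(X_\Pi)=\prod_i(1+D_i)$. For $h$ near $(1,\dots,1)$, the number $(\sum h_iD_i)^n$ is a fixed multiple of the volume of the polytope $\{x:\langle u_i,x\rangle\ge-h_i\}$. For $i\ne j$, the derivative $\partial_{h_i}\partial_{h_j}$ of this volume at $(1,\dots,1)$ is $m_im_jv_{ij}$. Hence
\[
n(n-1)\frac{D_i\cdot D_j\cdot H^{n-2}}{H^n}=\frac{m_im_jv_{ij}}{\vol(\Pi)}.
\]
Summing over $i<j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-dense}}

Let $\Delta=\{x\in\bR^{n+1}:x_i\ge0,\ \sum_{i=0}^nx_i=1\}$. This is the polytope of $\bP^n$, so $\gamma(\Delta)=n/(2(n+1))$. Fix $k$ with $2\le k\le n-1$. For $c\in\bR_{>0}^{n+1}$ put
\[
\ell_*=\sum_{i\le k}c_ix_i-\sum_{i>k}c_ix_i,\qquad\Pi_c=\Delta\cap\{\ell_*\ge0\}.
\]
The hyperplane $\{\ell_*=0\}$ contains no vertex of $\Delta$, and it always divides the vertices in the same way. So the polytopes $\Pi_c$ are simple, have $n+2$ facets, and have the same combinatorial type. The function $c\mapsto\gamma(\Pi_c)$ is continuous. For rational $c$, the orbifold $X_{\Pi_c}$ has Picard number two. We study two degenerations of $c$.

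\medskip
First take $c_i=1$ for $i\le k$ and $c_i=\epsilon$ for $i>k$. Then
\[
\Pi_c=\Delta\cap\Bigl\{x_0+\dots+x_k\ge\frac\epsilon{1+\epsilon}\Bigr\}.
\]
The corresponding toric variety is the blow-up of $\bP^n$ along a linear subspace of codimension $k+1$. It maps onto $\bP^k$.

As $\epsilon\to0$, the new facet shrinks to a face of $\Delta$ of dimension $n-k-1\le n-3$. So its $(n-2)$-dimensional faces have volume tending to zero, while the angles between facets stay fixed. Thus $v_{i*}\to0$ for every $i$, and $m_*$ stays bounded. All other quantities in \eqref{eq-poly} converge to those of $\Delta$. Hence
\[
\gamma(\Pi_c)\longrightarrow\frac n{2(n+1)}.
\]
Taking $\epsilon$ rational proves part (2).

\medskip
Next take $c=(1,\epsilon,\dots,\epsilon)$. As $\epsilon\to0$, we have $\Pi_c\to\Delta$ and $\ell_*\to x_0$. So $m_0$ and $m_*$ both tend to $1/(n+1)$. The face
\[
F_0\cap F_*=\Delta\cap\{x_0=0,\ \ x_1+\dots+x_k=x_{k+1}+\dots+x_n\}
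\]
has dimension $n-2$ and does not depend on $\epsilon$. The norm $|dx_0\wedge d\ell_*|$ is a constant multiple of $\epsilon$. Therefore $v_{0*}\to\infty$. All terms of \eqref{eq-poly} are nonnegative, so $\gamma(\Pi_c)\to\infty$.

\medskip
The parameter space $\bR_{>0}^{n+1}$ is connected, so $\gamma(\Pi_c)$ takes every value greater than $n/(2(n+1))$. Rational parameters are dense, and part (1) follows from Lemma \ref{lem-toric}. \qed

\begin{rem}
For $k=1$, the new facet in the first degeneration shrinks to a face of dimension $n-2$. The terms $v_{0*}$ and $v_{1*}$ then have positive limits. This is how the gap of Theorem \ref{thm-main} appears in these examples.
\end{rem}

\section{Applications}\label{sec-app}

In terms of curvature, Theorem \ref{thm-main} is an analogue of the Gursky--LeBrun inequality for fibred orbifolds.

\begin{cor}
Let $X$ be a Fano orbifold of dimension $n\ge3$ that maps onto a curve, and suppose $Ric(\omega)=\omega$. Then the Bochner tensor satisfies
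\[
\av|B|^2\ge\frac{(n-1)(n+2)}{n(n+1)}.
\]
Equality holds exactly for finite quotients of $\bP^1\times\bP^{n-1}$.
\end{cor}

\begin{proof}
By \eqref{eq-curv}, inequality \eqref{eq-goal} says that $\av|R|^2\ge3-2/n$. Subtract $2n/(n+1)$ from both sides.
\end{proof}

In dimension four we get a sharp lower bound for the number of anticanonical sections.

\begin{cor}
Let $X$ be a smooth K-semistable Fano fourfold that maps onto $\bP^1$. Then
\[
h^0(X,-K_X)\ge1+\frac{13}{64}(-K_X)^4.
\]
Equality holds for $\bP^1\times\bP^3$.
\end{cor}

\begin{proof}
Kodaira vanishing and Riemann--Roch give $h^0(-K_X)=1+\frac16c_1^4+\frac1{12}c_1^2c_2$. Theorem \ref{thm-main} gives $c_1^2c_2\ge\frac7{16}c_1^4$. For $\bP^1\times\bP^3$ both sides of the stated inequality equal $105$.
\end{proof}

\begin{thebibliography}{DGP24}

\bibitem[AB83]{AB83} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

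\bibitem[BB13]{BB13} R. Berman and B. Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem[CO75]{CO75} B.-Y. Chen and K. Ogiue, Some characterizations of complex space forms in terms of Chern classes, Quart. J. Math. Oxford 26 (1975).

\bibitem[DGP24]{DGP24} S. Druel, H. Guenancia and M. P\u{a}un, A decomposition theorem for $\mathbb{Q}$-Fano K\"ahler--Einstein varieties, C. R. Math. Acad. Sci. Paris 362 (2024).

\bibitem[Fau19]{Fau19} M. Faulk, On Yau's theorem for effective orbifolds, Expo. Math. 37 (2019).

\bibitem[Fau22]{Fau22} M. Faulk, Hermitian--Einstein metrics on stable vector bundles over compact K\"ahler orbifolds, preprint, 2022.

\bibitem[GL99]{GL99} M. Gursky and C. LeBrun, On Einstein manifolds of non-negative sectional curvature, Ann. Global Anal. Geom. 17 (1999).

\bibitem[HI26]{HI26} T. Hisamoto and M. Iwai, The Miyaoka--Yau inequality and the delta invariant for Fano varieties I: klt Fano case, arXiv:2607.25181.

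\bibitem[KV04]{KV04} A. Kresch and A. Vistoli, On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map, Bull. London Math. Soc. 36 (2004).

\bibitem[Lan04]{Lan04} A. Langer, Semistable sheaves in positive characteristic, Ann. of Math. 159 (2004).

\bibitem[Leg16]{Leg16} E. Legendre, Toric K\"ahler--Einstein metrics and convex compact polytopes, J. Geom. Anal. 26 (2016).

\bibitem[Li17]{Li17} C. Li, Yau--Tian--Donaldson correspondence for K-semistable Fano manifolds, J. Reine Angew. Math. 733 (2017).

\bibitem[Li21]{Li21} C. Li, On the stability of extensions of tangent sheaves on K\"ahler--Einstein Fano/Calabi--Yau pairs, Math. Ann. 381 (2021).

\bibitem[LM25]{LM25} C. Li and M. Miao, On the volume of K-semistable Fano manifolds, preprint, 2025.

\bibitem[Liu26]{Liu26} H. Liu, Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor, arXiv:2608.26597.

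\bibitem[Miy87]{Miy87} Y. Miyaoka, The Chern classes and Kodaira dimension of a minimal variety, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Sim88]{Sim88} C. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, J. Amer. Math. Soc. 1 (1988).

\bibitem[Som84]{Som84} A. J. Sommese, On the density of ratios of Chern numbers of algebraic surfaces, Math. Ann. 268 (1984).

\bibitem[Thu]{Thu} W. Thurston, The geometry and topology of three-manifolds, Princeton lecture notes.

\bibitem[Tia92]{Tia92} G. Tian, On stability of the tangent bundles of Fano varieties, Internat. J. Math. 3 (1992).

\end{thebibliography}

\end{document}
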